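\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[margin=2.3cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\Hess}{\operatorname{D}^2\!}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\On}{\operatorname{O}(n)}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oF}{\operatorname{F}}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Conv}{\operatorname{Conv}(\R^n)}
\newcommand{\Coe}{\operatorname{Conv}_{\mathrm{coe}}(\R^n)}

\numberwithin{equation}{section}

\begin{document}

\title{Hessian valuations via proximal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

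\begin{abstract}
A short proof is given of the theorem of Colesanti, Ludwig and Mussnig that the functionals
\[
u\mapsto\int_{\R^n}\zeta(u(x),x,\nabla u(x))\,[\Hess u(x)]_i\dd x
\]
extend, by means of Hessian measures, to continuous valuations on all proper, lower
semicontinuous, convex functions on $\R^n$. Each of them is written as a linear combination of
$n+1$ Lebesgue integrals whose integrands are themselves continuous valuations. The existence of
Hessian measures and the invariance properties on coercive functions are obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short and self-contained proof of the main theorem of Colesanti, Ludwig and
Mussnig \cite{CLM} on \emph{Hessian valuations}. For a convex function $u$ of class $C^2$, these
are the integrals
\begin{equation}\label{smooth}
\int_{\R^n}\zeta(u(x),x,\nabla u(x))\,[\Hess u(x)]_i\dd x,\qquad i=0,\dots,n.
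\end{equation}
Here $[A]_i$ stands for the sum of the principal minors of order $i$ of a matrix $A$, and
$[A]_0=1$. The theorem extends \eqref{smooth} to functions that need be neither differentiable
nor finite. It has become a basic tool in the theory of valuations on convex functions, and it
enters both the homogeneous decomposition paper \cite{CLM-hom} and the functional Hadwiger theorem
\cite{CLM-Had}.

\medskip

The setting is the space $\Conv$ of lower semicontinuous convex functions
$u\colon\R^n\to\R\cup\{+\infty\}$ that are finite somewhere. Write $\vee$ for the pointwise
maximum and $\wedge$ for the pointwise minimum. We call $\oZ\colon\Conv\to\R$ a \emph{valuation} if
\[
\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)
\]
whenever $u$, $v$ and $u\wedge v$ lie in $\Conv$. We call it \emph{continuous} if
$\oZ(u_k)\to\oZ(u)$ whenever $u_k$ epi-converges to $u$ (see Section \ref{prelim}).

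\medskip

Let $\Gamma_u=\{(x,y)\colon y\in\partial u(x)\}$ be the graph of the subdifferential of $u$. For
a Borel set $\eta\subset\R^{2n}$ and $s\ge0$, put
\[
P_s(u,\eta)=\{x+sy\colon (x,y)\in\eta\cap\Gamma_u\}.
\]
The \emph{Hessian measures} $\Theta_0(u,\cdot),\dots,\Theta_n(u,\cdot)$ are the non-negative
Borel measures determined by the Steiner formula
\begin{equation}\label{Steiner}
\hm^n(P_s(u,\eta))=\sum_{i=0}^n\binom ni s^i\,\Theta_{n-i}(u,\eta).
\end{equation}
For finite functions they were studied in \cite{Colesanti,CH1,CH2} and, in connection with
elliptic equations, in \cite{TW}. We prove their existence on $\Conv$ in Section \ref{measures}.
They are concentrated on $\Gamma_u$, and $u(x)$ is finite for $(x,y)\in\Gamma_u$.

Call $\zeta\in C(\R\times\R^n\times\R^n)$ \emph{admissible} if it has compact support in its last
two variables, meaning that for some $r>0$ we have $\zeta(t,x,y)=0$ unless $|x|\le r$ and
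$|y|\le r$. Nothing is assumed about the growth of $\zeta$ in $t$. The result to be proved is
\cite[Theorem 1.1]{CLM}.

\begin{theorem}[Colesanti, Ludwig and Mussnig]\label{main}
Suppose that $\zeta$ is admissible and $0\le i\le n$. Then the integral
\begin{equation}\label{def}
\oZ_{\zeta,i}(u)=\int_{\R^{2n}}\zeta(u(x),x,y)\dd\Theta_i(u,(x,y))
\end{equation}
converges absolutely for all $u\in\Conv$, and $\oZ_{\zeta,i}$ is a continuous valuation on
$\Conv$. For $u$ of class $C^2(\R^n)$,
\begin{equation}\label{smooth form}
\binom ni\oZ_{\zeta,i}(u)=\int_{\R^n}\zeta(u(x),x,\nabla u(x))\,[\Hess u(x)]_{n-i}\dd x.
\end{equation}
\end{theorem}

\noindent
We also recover the two supplements stated in \cite{CLM}.
\begin{enumerate}[(i)]
\item $\oZ_{\zeta,i}$ is \emph{$i$-simple}: it vanishes at every $u$ whose domain has dimension
less than $i$.
\item If $\zeta(t,x,y)$ depends only on $t$, $|x|$ and $|y|$, then $\oZ_{\zeta,i}$ is
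\emph{rotation invariant}: $\oZ_{\zeta,i}(u\circ\phi^{-1})=\oZ_{\zeta,i}(u)$ for $\phi\in\On$.
\end{enumerate}

\begin{remark}
The normalization \eqref{Steiner} is that of \cite{CLM}. It forces the binomial coefficient in
\eqref{smooth form}, which is omitted in the arXiv version of that paper. The constant can be
absorbed into $\zeta$; in \cite{CLM-Had} it is absorbed into the measures.
\end{remark}

Let $\Coe$ consist of the \emph{coercive} functions in $\Conv$, those with $u(x)\to+\infty$ as
$|x|\to\infty$. A cut-off argument then gives \cite[Theorem 1.2]{CLM}.

\begin{theorem}[Colesanti, Ludwig and Mussnig]\label{coercive}
Suppose that $\zeta\in C_c(\R\times\R^n)$ and $0\le i\le n$. Then
\[
u\mapsto\int_{\R^{2n}}\zeta(u(x),y)\dd\Theta_i(u,(x,y))
\]
is a real-valued, continuous and $i$-simple valuation on $\Coe$, and it is invariant under
translations of $\R^n$. It is rotation invariant if $\zeta(t,y)$ depends only on $t$ and $|y|$.
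\end{theorem}

The integrand in \eqref{def} depends on $u$, so Theorem \ref{main} is not a formal consequence of
the additivity and weak continuity of Hessian measures. In \cite{CLM}, these two properties are
proved first. The dependence on $u$ is then handled by Lipschitz regularization, by densities of
the measures on the rectifiable set $\Gamma_u$, and by inclusion-exclusion identities for
subdifferentials.

We avoid all of these steps. For $s>0$ and $z\in\R^n$, let $x$ be the minimizer of
$u+|\cdot-z|^2/(2s)$, and set $J_s(u,z)=(u(x),x,(z-x)/s)$. The Steiner formula then turns into
\begin{equation}\label{key}
\int_{\R^n}\zeta(J_s(u,z))\dd z=\sum_{i=0}^n\binom ni s^i\,\oZ_{\zeta,n-i}(u).
\end{equation}
On the left, the measure does not depend on $u$. Moreover, $J_s(u,z)$, including its entry
$u(x)$, is determined by the minimizer and the minimum value of a single convex function. Two
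arguments on line segments show that the integrand is a continuous valuation for each fixed $z$.
Theorem \ref{main} follows by solving \eqref{key} for the coefficients.

\medskip

The model for this proof is the construction of curvature and support measures from the
nearest-point map, due to Federer \cite{Federer} and Schneider
\cite[Sections 4.1 and 4.2]{Schneider}. In particular, Lemma \ref{lattice} adapts to functions the
argument on nearest points used there to prove additivity. The minimizer above is the proximal
point of Moreau \cite{Moreau}, and the resulting parametrization of $\Gamma_u$ is that of Minty
\cite{Minty}. Its stability under epi-convergence is classical \cite{Attouch,RW}, and Alberti and
Ambrosio \cite{AA} used it to study weak Jacobians of monotone maps. The same minimizers occur in
one step of the proof of weak continuity in \cite[Theorem 7.3]{CLM}. Moreau envelopes and
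polynomial expansions are used in \cite{CLM-Had} to treat singular densities, with Theorem
\ref{main} as an input.

Other approaches to related functionals use the differential cycle of Fu \cite{Fu,Knoerr-smooth}
or convex bodies in $\R^{n+1}$ \cite{KU}. Knoerr \cite[Theorem A]{Knoerr-local} showed that every
continuous, locally determined, measure-valued functional on finite convex functions is a
valuation. These works concern finite or super-coercive functions. What is new here, as far as we
know, is to carry the value $u(x)$ along with the proximal point and so to prove Theorem
\ref{main} pointwise in $z$, on all of $\Conv$. No result of the papers just mentioned is used in
our proofs.

\medskip

Section \ref{prelim} lists the textbook facts that we need, and Section \ref{convex} contains the
lemmas on convex functions. The left side of \eqref{key} is studied in Section \ref{graph}, and
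Hessian measures are constructed in Section \ref{measures}. Theorems \ref{main} and
\ref{coercive} are proved in Sections \ref{valuations} and \ref{coe}.

\section{Preliminaries}\label{prelim}

We write $B_r$ for the closed ball in $\R^n$ with center $0$ and radius $r$, and $\hm^n$ for
Hausdorff outer measure, which on $\R^n$ is Lebesgue outer measure. For $u\in\Conv$, let
$\dom(u)=\{u<+\infty\}$ and
\[
\partial u(x)=\{y\in\R^n\colon u(x+h)\ge u(x)+\langle h,y\rangle\text{ for all }h\in\R^n\}.
\]
This set is empty outside $\dom(u)$, and it is $\{\nabla u(x)\}$ where $u$ is differentiable. By
lower semicontinuity, $\Gamma_u$ is closed.

A sequence $u_k$ in $\Conv$ \emph{epi-converges} to $u\in\Conv$, written $u_k\to u$, if for all
$x\in\R^n$:
\begin{enumerate}
\item[(E1)] $u(x)\le\liminf_k u_k(x_k)$ whenever $x_k\to x$;
\item[(E2)] $u_k(x_k)\to u(x)$ for at least one sequence $x_k\to x$.
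\end{enumerate}
Both conditions pass to subsequences, and both hold for the constant sequence $u_k=u$.

Besides elementary measure theory and the change of variables formula for $C^1$ diffeomorphisms,
we use two results. First, every $u\in\Conv$ is the pointwise supremum of its affine minorants
\cite[Theorem 12.1]{Rockafellar}. Second, every positive linear functional on $C_c(\R^m)$ is
integration against a unique locally finite Borel measure, and such measures are inner regular
with respect to compact sets. This is the Riesz representation theorem
\cite[Theorems 2.14 and 2.18]{Rudin}.

\section{Convex Functions}\label{convex}

\subsection{Minimizers}

The first lemma is the source of the valuation property.

\begin{lemma}\label{lattice}
Let $f,g\in\Conv$ have unique minimizers $a$ and $b$, respectively, with $f(a)\le g(b)$. If
$f\wedge g$ is convex, then $f\wedge g$ has minimum value $f(a)$, attained at $a$, and $f\vee g$
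has minimum value $g(b)$, attained at $b$.
\end{lemma}

\begin{proof}
We have $f\wedge g\ge f(a)$ and $f\vee g\ge g(b)$ everywhere. The first claim follows at once,
and for the second we need only show that $f(b)\le g(b)$. This is the hypothesis if $a=b$.
Otherwise, let $x\ne b$ be a point of the segment $[a,b]$. The convex function $f\wedge g$ is at
most $g(b)$ at both endpoints, so
\[
(f\wedge g)(x)\le g(b)<g(x).
\]
Hence $f(x)\le g(b)$. Let $x\to b$ and use the lower semicontinuity of $f$.
\end{proof}

The next two lemmas are standard (compare \cite[Chapter 7]{RW}) and are the source of continuity.

\begin{lemma}\label{trap}
Let $f_k\to f$ in $\Conv$. Let $t\in\R$ and let $U$ be a bounded open set with
$\emptyset\ne\{f\le t\}\subset U$. If $\limsup_k f_k(a_k)\le t$, then $a_k\in U$ for all large $k$.
\end{lemma}

\begin{proof}
Choose $b$ with $f(b)\le t$ and, by (E2), points $b_k\to b$ with $f_k(b_k)\to f(b)$. Then
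$b_k\in U$ for large $k$. If the claim fails, then along a subsequence the segment $[b_k,a_k]$
contains a boundary point $c_k$ of $U$, and $c_k$ converges to some $c\notin U$. By convexity,
$f_k(c_k)\le\max\{f_k(a_k),f_k(b_k)\}$. So (E1) gives $f(c)\le t$, a contradiction.
\end{proof}

\begin{lemma}\label{stable}
Let $f_k\to f$ in $\Conv$. If $a_k$ minimizes $f_k$ and $a$ is the unique minimizer of $f$, then
$a_k\to a$ and $f_k(a_k)\to f(a)$.
\end{lemma}

\begin{proof}
By (E2), we have $\limsup_k f_k(a_k)\le f(a)$. Lemma \ref{trap}, with $t=f(a)$ and $U$ an
arbitrary open ball around $a$, gives $a_k\to a$. Now (E1) gives
$\liminf_k f_k(a_k)\ge f(a)$.
\end{proof}

\subsection{Smooth approximation}

The following well-known fact is needed only for the existence of Hessian measures.

\begin{lemma}\label{dense}
Every $u\in\Conv$ is the epi-limit of a sequence of convex functions in $C^\infty(\R^n)$.
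\end{lemma}

\begin{proof}
The open half-spaces $\{(x,t)\colon t<w(x)\}$, with $w$ an affine minorant of $u$, cover the set
$\{(x,t)\colon t<u(x)\}$. Countably many of them suffice, so $u=\sup_j w_j$ for a sequence of
affine functions $w_j$. Put
\[
u_k=\frac1k\log\big(e^{kw_1}+\dots+e^{kw_k}\big).
\]
This function is smooth, it is convex by H\"older's inequality, and $w_j\le u_k\le u+(\log k)/k$
for $j\le k$. The lower bounds give (E1). The upper bound then gives (E2) with $x_k=x$.
\end{proof}

\section{The Graph of the Subdifferential and Proximal Points}\label{graph}

Fix $s>0$ throughout this section. For $u\in\Conv$ and $z\in\R^n$, let
\[
u^z(x)=u(x)+\frac{|x-z|^2}{2s}.
\]
This function belongs to $\Conv$ and is strictly convex on its domain. It is coercive because $u$
has an affine minorant. Hence it has a unique minimizer $x=p_s(u,z)$, the \emph{proximal point}.
With this $x$, we set
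\begin{equation}\label{J}
q_s(u,z)=\frac{z-x}{s},\qquad
J_s(u,z)=\Big(u(x),\,x,\,\frac{z-x}{s}\Big)
=\Big(\min u^z-\frac{|x-z|^2}{2s},\ x,\ \frac{z-x}{s}\Big).
\end{equation}

\begin{lemma}[Minty, Moreau]\label{Minty}
The map $(x,y)\mapsto x+sy$ is a bijection from $\Gamma_u$ onto $\R^n$. Its inverse is
$z\mapsto(p_s(u,z),q_s(u,z))$.
\end{lemma}

\begin{proof}
Let $x\in\dom(u)$ and $z=x+sy$. We must show that $y\in\partial u(x)$ if and only if $x$
minimizes $u^z$. For all $h\in\R^n$,
\[
u^z(x+h)-u^z(x)=u(x+h)-u(x)-\langle h,y\rangle+\frac{|h|^2}{2s}.
\]
If $y\in\partial u(x)$, the right side is non-negative. Conversely, suppose that it is
non-negative for all $h$. Replace $h$ by $\lambda h$ with $0<\lambda<1$ and use
$u(x+\lambda h)-u(x)\le\lambda(u(x+h)-u(x))$. Dividing by $\lambda$ and letting $\lambda\to0$, we
get $y\in\partial u(x)$.
\end{proof}

\begin{proposition}\label{pointwise}
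The map $J_s$ has the following properties.
\begin{enumerate}[(i)]
\item If $u_k\to u$ in $\Conv$ and $z_k\to z$, then $J_s(u_k,z_k)\to J_s(u,z)$.
\item If $u,v,u\wedge v\in\Conv$, then $u\vee v\in\Conv$ and, for each $z$, the two points
$J_s(u\wedge v,z)$ and $J_s(u\vee v,z)$ are the points $J_s(u,z)$ and $J_s(v,z)$ in some order.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Conditions (E1) and (E2) show directly that $u_k^{z_k}\to u^z$. By Lemma \ref{stable}, the
minimizers and the minimum values converge. Now use the last expression in \eqref{J}.

(ii) We may assume that $\min u^z\le\min v^z$. Since $u^z\wedge v^z=(u\wedge v)^z$ is convex,
Lemma \ref{lattice} applies to $u^z$ and $v^z$. It shows that $u^z\vee v^z=(u\vee v)^z$ is finite
somewhere, so $u\vee v\in\Conv$. It also shows that $(u\wedge v)^z$ has the same minimizer and
minimum value as $u^z$, and $(u\vee v)^z$ the same as $v^z$. Use \eqref{J} again.
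\end{proof}

For admissible $\zeta$, define
\[
\oF_{\zeta,s}(u)=\int_{\R^n}\zeta(J_s(u,z))\dd z.
\]

\begin{proposition}\label{F}
The functional $\oF_{\zeta,s}$ is a real-valued continuous valuation on $\Conv$.
\end{proposition}

\begin{proof}
Let $r$ be as in the definition of admissibility. Since $z=p_s(u,z)+s\,q_s(u,z)$, the integrand
vanishes outside the ball $B=B_{(1+s)r}$, whatever $u$ is. It is continuous in $z$ by Proposition
\ref{pointwise}(i), so the integral is finite. Proposition \ref{pointwise}(ii) gives
\[
\zeta(J_s(u\vee v,z))+\zeta(J_s(u\wedge v,z))=\zeta(J_s(u,z))+\zeta(J_s(v,z))
\]
for every $z$, and integration yields the valuation property.

Let $u_k\to u$. For any convergent sequence $z_k$ in $B$, Proposition \ref{pointwise}(i) gives
\[
\zeta(J_s(u_k,z_k))-\zeta(J_s(u,z_k))\to0,
\]
and the same holds along subsequences. As $B$ is compact, the integrands converge uniformly on
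$B$. Hence $\oF_{\zeta,s}(u_k)\to\oF_{\zeta,s}(u)$.
\end{proof}

\section{Hessian Measures}\label{measures}

For $s>0$, let $\mu_s(u,\cdot)$ be the image of Lebesgue measure under the continuous map
$z\mapsto(p_s(u,z),q_s(u,z))$. By Lemma \ref{Minty}, the preimage of $\eta$ under this map is
$P_s(u,\eta)$. Thus $\mu_s(u,\cdot)$ is a locally finite Borel measure concentrated on
$\Gamma_u$, and
\begin{equation}\label{mu}
\mu_s(u,\eta)=\hm^n(P_s(u,\eta)),\qquad
\oF_{\zeta,s}(u)=\int_{\Gamma_u}\zeta(u(x),x,y)\dd\mu_s(u,(x,y)).
\end{equation}

A polynomial of degree at most $n$ is determined by its values at $1,\dots,n+1$. So there are
constants $c_{ij}$, depending only on $n$, such that
\begin{equation}\label{interpolation}
Q(s)=\sum_{i=0}^n\binom ni s^i a_{n-i}\quad\text{for all }s>0
\qquad\Longrightarrow\qquad a_i=\sum_{j=1}^{n+1}c_{ij}\,Q(j).
\end{equation}
For admissible $\zeta$, put
\begin{equation}\label{L}
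\oL_{\zeta,i}=\sum_{j=1}^{n+1}c_{ij}\oF_{\zeta,j}.
\end{equation}
This is linear in $\zeta$ and, by Proposition \ref{F}, a continuous valuation on $\Conv$.

\subsection{Smooth functions}

Let $u\in C^2(\R^n)$ be convex. By Lemma \ref{Minty}, the $C^1$ map $x\mapsto z=x+s\nabla u(x)$
is a bijection of $\R^n$, and $J_s(u,z)=(u(x),x,\nabla u(x))$. Its Jacobian is
$\det(I_n+s\Hess u)=\sum_i s^i[\Hess u]_i\ge1$. Changing variables, we obtain
\[
\oF_{\zeta,s}(u)=\sum_{i=0}^n s^i\int_{\R^n}\zeta(u(x),x,\nabla u(x))\,[\Hess u(x)]_i\dd x.
\]
Hence, by \eqref{interpolation},
\begin{equation}\label{L smooth}
\binom ni\oL_{\zeta,i}(u)=\int_{\R^n}\zeta(u(x),x,\nabla u(x))\,[\Hess u(x)]_{n-i}\dd x.
\end{equation}

\subsection{Existence}

We now reprove \cite[Theorem 7.1]{CLM}, which is derived there from the results of \cite{CH1}.

\begin{theorem}\label{existence}
Let $u\in\Conv$. There is exactly one family of non-negative Borel measures
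$\Theta_0(u,\cdot),\dots,\Theta_n(u,\cdot)$ on $\R^{2n}$ that satisfies \eqref{Steiner} for all
Borel sets $\eta$ and all $s\ge0$. These measures are locally finite and concentrated on
$\Gamma_u$.
\end{theorem}

\begin{proof}
Regard $\varphi\in C_c(\R^{2n})$ as an admissible function that does not depend on $t$. We have
just seen that, for $u$ of class $C^2$ and $s>0$,
\[
\oF_{\varphi,s}(u)=\sum_{i=0}^n\binom ni s^i\oL_{\varphi,n-i}(u),
\qquad\text{and}\qquad \oL_{\varphi,i}(u)\ge0\ \text{ if }\varphi\ge0.
\]
All terms are continuous in $u$, so by Lemma \ref{dense} both statements hold for every
$u\in\Conv$. By the Riesz theorem, $\varphi\mapsto\oL_{\varphi,i}(u)$ is integration against a
locally finite measure $\Theta_i(u,\cdot)$. By \eqref{mu} and the uniqueness in that theorem,
\begin{equation}\label{mu Steiner}
\mu_s(u,\cdot)=\sum_{i=0}^n\binom ni s^i\,\Theta_{n-i}(u,\cdot).
\end{equation}
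This is \eqref{Steiner} for $s>0$. It determines the measures on bounded sets, hence on all Borel
sets. It also gives $\Theta_i(u,\cdot)\le\mu_1(u,\cdot)$, so $\Theta_i(u,\cdot)$ is concentrated
on $\Gamma_u$.

The case $s=0$, which will not be used later, asserts that $\hm^n(P_0(u,\eta))=\Theta_n(u,\eta)$.
For bounded $\eta$ we know that $\hm^n(P_s(u,\eta))\to\Theta_n(u,\eta)$ as $s\to0$. If $(x,y)$ and
$(x',y')$ lie in $\Gamma_u$, adding the two subgradient inequalities gives
$\langle x-x',y-y'\rangle\ge0$, whence $|x-x'|\le|(x+sy)-(x'+sy')|$. So $p_s(u,\cdot)$ is
$1$-Lipschitz, and it maps $P_s(u,\eta)$ onto $P_0(u,\eta)$. Therefore
$\hm^n(P_0(u,\eta))\le\Theta_n(u,\eta)$ for bounded $\eta$, and for all Borel sets $\eta$ by
countable subadditivity. Conversely, if $\kappa\subset\eta$ is compact, then $P_s(u,\kappa)$ lies
within distance $O(s)$ of the compact set $P_0(u,\kappa)$. Letting $s\to0$ gives
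$\Theta_n(u,\kappa)\le\hm^n(P_0(u,\kappa))\le\hm^n(P_0(u,\eta))$. Take the supremum over $\kappa$.
\end{proof}

\section{Hessian Valuations}\label{valuations}

\subsection{Proof of Theorem \ref{main}}

Let $u\in\Conv$. The function $(x,y)\mapsto\zeta(u(x),x,y)$ is Borel on $\Gamma_u$, since $u$ is
lower semicontinuous. As $\Theta_i(u,\cdot)\le\mu_1(u,\cdot)$, we get from \eqref{mu} and
Proposition \ref{F} that
\[
\int_{\Gamma_u}|\zeta(u(x),x,y)|\dd\Theta_i(u,(x,y))\le\oF_{|\zeta|,1}(u)<\infty.
\]
So \eqref{def} converges absolutely, and we may integrate this function against both sides of
\eqref{mu Steiner}. By \eqref{mu}, the result is \eqref{key}. Now \eqref{interpolation} yields
\begin{equation}\label{formula}
\oZ_{\zeta,i}(u)=\sum_{j=1}^{n+1}c_{ij}\int_{\R^n}\zeta(J_j(u,z))\dd z=\oL_{\zeta,i}(u).
\end{equation}
Hence $\oZ_{\zeta,i}$ is a continuous valuation by Proposition \ref{F}, and \eqref{smooth form}
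is \eqref{L smooth}. \qed

\begin{remark}
Taking $\zeta$ independent of $t$ shows that $u\mapsto\Theta_i(u,\cdot)$ is a measure-valued
valuation, and that it is continuous when tested against $C_c(\R^{2n})$.
\end{remark}

\subsection{Simplicity and invariance}

Suppose that $\dom(u)$ lies in an affine subspace $E$ of dimension $k<i$, and let
$\eta=B_r\times B_r$. Then $P_s(u,\eta)\subset(E\cap B_r)+sB_r$, so \eqref{Steiner} gives
\[
s^{n-i}\,\Theta_i(u,\eta)\le\hm^n(P_s(u,\eta))=O(s^{n-k})\qquad\text{as }s\to0.
\]
Thus $\Theta_i(u,\eta)=0$ for every $r$, and $\oZ_{\zeta,i}$ is $i$-simple.

Next, let $\psi(x)=\phi x+x_0$ with $\phi\in\On$ and $x_0\in\R^n$. Since $\psi$ preserves
distances, we have $(u\circ\psi^{-1})^{\psi(z)}=u^z\circ\psi^{-1}$. Consequently,
\begin{equation}\label{covariance}
J_s(u,z)=(t,x,y)\qquad\Longrightarrow\qquad J_s(u\circ\psi^{-1},\psi(z))=(t,\psi(x),\phi y).
\end{equation}
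If $\zeta$ depends only on $t$, $|x|$ and $|y|$, take $x_0=0$ and substitute $\phi z$ for $z$ in
\eqref{formula}. This shows that $\oZ_{\zeta,i}$ is rotation invariant.

\section{Valuations on Coercive Functions}\label{coe}

\begin{proof}[Proof of Theorem \ref{coercive}]
Denote the functional by $\oZ$, and choose $t_0$ such that $\zeta(t,y)=0$ for $t>t_0$. For $R>0$,
choose $\chi_R\in C_c(\R^n)$ equal to $1$ on $B_R$. The function
$\zeta_R(t,x,y)=\chi_R(x)\,\zeta(t,y)$ is admissible. If $\{u\le t_0\}\subset B_R$, then
$\zeta(u(x),y)=\zeta_R(u(x),x,y)$ on $\Gamma_u$, and so $\oZ(u)=\oZ_{\zeta_R,i}(u)$.

Coercive functions have bounded sublevel sets, so a single $R$ serves for any finite number of
them. By Section \ref{valuations}, the functional $\oZ$ is therefore a real-valued, $i$-simple
valuation. Formula \eqref{formula} holds for it too, with $\zeta$ regarded as a function of
$(t,x,y)$ that does not depend on $x$. Both invariance statements now follow from
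\eqref{covariance} by substituting $\psi(z)$ for $z$.

Finally, let $u_k\to u$ in $\Coe$. Choose $t\ge t_0$ with $\{u\le t\}\ne\emptyset$, and $R$ such
that this set lies in the interior of $B_R$. Then $\{u_k\le t\}\subset B_R$ for all large $k$.
Indeed, otherwise a subsequence would admit points $a_k\notin B_R$ with $u_k(a_k)\le t$, contrary
to Lemma \ref{trap}. Hence, for large $k$,
\[
\oZ(u_k)=\oZ_{\zeta_R,i}(u_k)\longrightarrow\oZ_{\zeta_R,i}(u)=\oZ(u).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, \emph{A geometrical approach to monotone functions in
$\R^n$}, Math. Z. \textbf{230} (1999), 259--316.

\bibitem{Attouch} H. Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman,
Boston, 1984.

\bibitem{Colesanti} A. Colesanti, \emph{A Steiner type formula for convex functions}, Mathematika
\textbf{44} (1997), 195--214.

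\bibitem{CH1} A. Colesanti and D. Hug, \emph{Steiner type formulae and weighted measures of
singularities for semi-convex functions}, Trans. Amer. Math. Soc. \textbf{352} (2000),
3239--3263.

\bibitem{CH2} A. Colesanti and D. Hug, \emph{Hessian measures of semi-convex functions and
applications to support measures of convex bodies}, Manuscripta Math. \textbf{101} (2000),
209--238.

\bibitem{CLM} A. Colesanti, M. Ludwig and F. Mussnig, \emph{Hessian valuations}, Indiana Univ.
Math. J. \textbf{69} (2020), 1275--1315; arXiv:1711.09632.

\bibitem{CLM-hom} A. Colesanti, M. Ludwig and F. Mussnig, \emph{A homogeneous decomposition
theorem for valuations on convex functions}, J. Funct. Anal. \textbf{279} (2020), 108573.

\bibitem{CLM-Had} A. Colesanti, M. Ludwig and F. Mussnig, \emph{The Hadwiger theorem on convex
functions, I}, Geom. Funct. Anal. \textbf{34} (2024); arXiv:2009.03702.

\bibitem{Federer} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93}
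(1959), 418--491.

\bibitem{Fu} J. H. G. Fu, \emph{Monge--Amp\`ere functions, I}, Indiana Univ. Math. J. \textbf{38}
(1989), 745--771.

\bibitem{Knoerr-smooth} J. Knoerr, \emph{Smooth valuations on convex functions}, J. Differential
Geom. \textbf{126} (2024); arXiv:2006.12933.

\bibitem{Knoerr-local} J. Knoerr, \emph{Polynomial local functionals on convex functions},
arXiv:2512.15402.

\bibitem{KU} J. Knoerr and J. Ulivelli, \emph{From valuations on convex bodies to convex
functions}, Math. Ann. \textbf{390} (2024).

\bibitem{Minty} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math.
J. \textbf{29} (1962), 341--346.

\bibitem{Moreau} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull.
Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press,
Princeton, 1970.

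\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}, Springer, Berlin,
1998.

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd expanded
ed., Cambridge University Press, Cambridge, 2014.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear
Anal. \textbf{10} (1997), 225--239.

\end{thebibliography}

\end{document}
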